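\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\zero}{\mathbf 0}

\begin{document}

\title{Cutoff for balanced allocations with $d$ choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balls are added one at a time to $n$ bins, each going to the least loaded of $d\ge2$ uniformly sampled bins. We determine how many balls the sorted load vector needs to reach equilibrium in total variation. From empty bins there is cutoff at $\frac{n\log n}{\theta\tanh(\theta/4)}$, with window $O(n\log\log n)$, where $\theta>0$ solves $\theta=d(1-e^{-\theta})$. If the initial loads differ by at most $\Delta$, the worst-case mixing time has order $n\Delta+n\log n$, and every initial state whose imbalance is much larger than $\log n$ has cutoff at an explicit time. This gives the sharp form of the short memory lemma of Berenbrink, Czumaj, Steger and V\"ocking.
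\end{abstract}

\maketitle

{\footnotesize
\noindent{\em 2020 Mathematics Subject Classification.} Primary: 60J10; Secondary: 60C05, 68W20.

\noindent{\em Key words and phrases.} Mixing time, cutoff phenomenon, power of two choices, balls into bins.}

\section{Introduction}

The power of two choices is a basic principle of randomized load balancing and hashing. In the process Greedy$[d]$, each new ball samples $d\ge 2$ of $n$ bins, independently and uniformly, and joins the least loaded of them. Azar, Broder, Karlin and Upfal \cite{ABKU} proved that after $n$ balls the maximum load is $\log\log n/\log d+O(1)$ with high probability. Berenbrink, Czumaj, Steger and V\"ocking \cite{BCSV} showed that the same bound holds for the excess over the average after any number of balls. Their proof rests on the fact that the process forgets its past. The subject of this paper is how quickly it does so.

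Let $\mathcal X$ be the set of nonincreasing vectors in $\Z^n$; negative loads are allowed. For $x\in\mathcal X$ write $|x|=\sum_i x_i$, $\bar x=|x|/n$ and $\Delta(x)=x_1-x_n$. A step of Greedy$[d]$ draws a rank $I\in\{1,\dots,n\}$ with $\P(I\le j)=(j/n)^d$, adds one to $x_I$ and sorts the result. Let $P^m_x$ be the law after $m$ steps from $x$. Modulo translation of all loads, this chain has period $n$ and a unique stationary distribution (see Subsection \ref{s:coupling}). Thus there are laws $\pi_m$ on $\{x:|x|=m\}$, $m\in\Z$, such that one step sends $\pi_m$ to $\pi_{m+1}$ and $\pi_{m+n}$ is the translate of $\pi_m$ by one. The mixing time from $x$ is
\[
\tmix(x,\e)=\min\big\{m:\ \|P^m_x-\pi_{|x|+m}\|_{\TV}\le\e\big\}.
\]

The short memory lemma of \cite{BCSV} bounds this time by a polynomial in $n$ and the initial imbalance. Talwar and Wieder \cite{TW07} extended the approach to weighted balls. The later potential function method \cite{PTW,TW14,LS} shows that the imbalance drops to $O(\log n)$ within $O(n\Delta(x))$ steps. It controls the imbalance, however, and gives no total variation estimate. Sharp mixing bounds are known when balls are also deleted at random \cite{Cz,LM}, because deletions make the natural coupling contract. For Greedy$[d]$ itself, as far as we know, the order of the mixing time had not been determined, even for empty bins.

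Fix an integer $d\ge2$, and let $\theta$ be the positive solution of $\theta=d(1-e^{-\theta})$. Put
\[
t_n=\frac{\log n}{\theta\tanh(\theta/4)}.
\]

\begin{theorem}\label{main}
There is $C=C(d)$ such that for every $\e\in(0,1)$ and all $n\ge n_0(d,\e)$,
\begin{equation}\label{eq:main1}
\big|\tmix(\zero,\e)-nt_n\big|\le Cn\log\log n,
\end{equation}
and, for every $x\in\mathcal X$,
\begin{equation}\label{eq:main2}
\tmix(x,\e)\le nt_n+Cn\big(\Delta(x)+\log\log n\big).
\end{equation}
\end{theorem}

So the process started from empty bins has cutoff. For two choices $\theta\approx1.594$, and the cutoff occurs after about $1.657\,n\log n$ balls. The constant is set by the underloaded bins. For $d=2$, the statistic that gives the lower bound involves only the $n^{0.74}$ or so lightest bins.

For badly unbalanced states the mixing time is given by a different formula. Let $\kappa(u)=u-u^d$ and
\[
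\mathscr T(x)=\max_{1\le j<n}\frac{\sum_{i\le j}(x_i-\bar x)}{n\,\kappa(j/n)}.
\]
This quantity always lies between $\Delta(x)/d$ and $\Delta(x)$.

\begin{theorem}\label{far}
If $x=x^{(n)}$ satisfies $\Delta(x)/\log n\to\infty$, then $\tmix(x,\e)=(1+o(1))\,n\mathscr T(x)$ for every $\e\in(0,1)$.
\end{theorem}

Since $\mathscr T(\Delta,0,\dots,0)\sim\Delta$, the two theorems give, for fixed $\e$ and uniformly in $\Delta\ge 0$,
\[
\max_{x:\,\Delta(x)\le\Delta}\tmix(x,\e)\asymp n\Delta+n\log n .
\]
The left side is asymptotic to $nt_n$ when $\Delta=o(\log n)$, and to $n\Delta$ when $\Delta/\log n\to\infty$.

\subsection*{Outline of the proof}
We run the monotone coupling of \cite{ABKU,BCSV} only until two copies differ by less than their random fluctuations, and then estimate the total variation distance directly. This two-stage scheme was used for the one-dimensional Bernoulli--Laplace chain by Eskenazis and Nestoridi \cite{EN}; see also \cite{LLP}. Here there are about $\log n$ coordinates, whose fluctuations range from order $1$ to order $\sqrt n$, and no eigenfunctions are available.

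\smallskip
\noindent{\it Step 1.} We find a supersolution of the mean-field equation by evaluating the solution started from empty bins at a time that depends on the level. This gives an explicit relaxation rate (Subsection \ref{s:ode}).

\smallskip
\noindent{\it Step 2.} Among the underloaded bins, the expected difference between the two copies obeys an almost linear recursion, which we estimate from both sides (Subsection \ref{s:tail}).

\smallskip
\noindent{\it Step 3.} After about $nt_n$ balls, the difference at each level is much smaller than the square root of the number of bins at that level (Subsection \ref{s:close}).

\smallskip
\noindent{\it Step 4.} Such a difference can be removed within $n$ steps by a change of measure of small entropy (Subsection \ref{s:smooth}).

\smallskip
The mean-field description of Greedy$[d]$ is due to Mitzenmacher \cite{Mi}. Travelling waves for this equation with $d=2$, and for related rank-based systems, are studied in \cite{BK,St}. We do not use their results. Our method leaves the following problems open.

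\begin{question}
Where is the cutoff, if there is one, when $\Delta(x)$ has order $\log n$?
\end{question}

\begin{question}
Is the window in \eqref{eq:main1} of order $n$, and what is the limit profile?
\end{question}

\subsection*{Asymptotic notation}
The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line. We always take $n$ large. ``With high probability'' means with probability $1-o(1)$, uniformly over the initial states under consideration.

\section{Preliminaries}

Let $f(u)=u_+^d$, and set
\[
\alpha=\theta/2,\qquad \sigma=1+\tanh(\alpha/2),\qquad \gamma=\alpha(\sigma-1),\qquad v=1-de^{-\alpha},\qquad w=1-de^{-\theta}.
\]
From $d=2\alpha/(1-e^{-2\alpha})$ we get
\begin{equation}\label{eq:const}
d(1-e^{-\alpha})=\alpha\sigma,\qquad e^{\gamma t_n}=\sqrt n,\qquad 0<v<\sigma-1<w .
\end{equation}
Indeed, the three inequalities are equivalent to $\alpha<\sinh\alpha$, $e^\alpha-1<\alpha e^\alpha$ and $\alpha<e^\alpha-1$. Note also that $\theta<d$.

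\subsection{A monotone coupling}\label{s:coupling}
For $x\in\mathcal X$ and $k\in\Z$ define
\[
N_k=\#\{i:x_i\ge k\},\quad \nu_k=\frac{N_k}n,\quad b_k=N_k-N_{k+1},\quad H_k=\sum_i(x_i-k)_+,\quad G_k=\sum_i(k-x_i)_+ .
\]
Then $H_{k-1}-H_k=N_k$, $G_k-G_{k-1}=n-N_k$ and $H_k-G_k=|x|-nk$. A step with rank $I$ increases $H_k$ by $\mathbf 1_{\{I\le N_k\}}$. It increases exactly one of the $N_k$ by one, in which case we say that it \emph{uses level $k$}. This has probability
\begin{equation}\label{eq:pk}
p_k=f(\nu_{k-1})-f(\nu_k)\ge \nu_{k-1}^{d-1}\,b_{k-1}/n .
\end{equation}

Write $x\preceq y$ if $|x|=|y|$ and $H_k(x)\le H_k(y)$ for all $k$. This is the majorization order. A constant vector is below every vector with the same sum, and $x\preceq y$ implies $y_n\le x_n\le x_1\le y_1$. The order is preserved by a step in which $x$ uses a rank at least as large as that of $y$, because $H_k(x)=H_k(y)$ forces $N_k(x)\le N_k(y)$. Unless we say otherwise, coupled chains use the same ranks.

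Under this coupling a single extra ball remains a single extra ball. Precisely, suppose that $N_k(y)=N_k(x)+\mathbf 1_{\{k=l\}}$ for all $k$. Both chains use the same level unless $I=N_l(x)+1$. In that case $x$ uses $l$ and $y$ uses $l+1$, so the relation persists with $l+1$ in place of $l$.

We use one estimate of Peres, Talwar and Wieder \cite{PTW}, which is also proved in the appendix of \cite{TW14}. There is $a=a(d)>0$ such that $\Gamma(x)=\sum_i2\cosh(a(x_i-\bar x))$ satisfies
\[
\E_{P^1_x}\Gamma\le(1-c/n)\Gamma(x)+C\qquad\text{for all }x.
\]
A constant vector can be reached from every state, by always filling a lightest bin. So this drift condition gives the existence and uniqueness of $(\pi_m)$. By Markov's inequality it also gives
\begin{equation}\label{eq:ptw}
\pi_m(\Delta>C\log n)=o(1),\qquad P_x^m(\Delta>C\log n)=o(1)\quad\text{for } m\ge Cn\Delta(x).
\end{equation}

\subsection{Variance bounds}

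\begin{lemma}\label{var}
After $s\ge1$ steps from any deterministic state, for all $k$ and $u>0$,
\begin{gather}
\max\{\Var\,N_k,\Var\,G_k\}\le\frac{2ds}{n}\,\E(n-N_k),\qquad \Var\,N_k\le s\,\E f(\nu_{k-1}),\label{eq:var}\\
\P(|N_k-\E N_k|\ge u)\le2e^{-2u^2/s}.\label{eq:mcd}
\end{gather}
\end{lemma}

\begin{proof}
Let $Y$ be the final state, and let $Y^{(j)}$ be the state obtained by omitting the $j$-th rank. Then $Y^{(j)}$ has the law of the state $Y'$ after $s-1$ steps, and $Y$ has one extra ball relative to $Y^{(j)}$. Hence $N_k(Y)-N_k(Y^{(j)})$ and $G_k(Y^{(j)})-G_k(Y)$ take values in $\{0,1\}$. The bounded differences inequality gives \eqref{eq:mcd}. The Efron--Stein inequality, in the form $\Var\,F(Y)\le\sum_j\E(F(Y)-F(Y^{(j)}))^2$ (see \cite{BLM} for both), gives
\[
\Var\,N_k(Y)\le s\,\E p_k(Y'),\qquad \Var\,G_k(Y)\le s\,\E\big[1-f(\nu_k(Y'))\big].
\]
Now $p_k\le1-f(\nu_k)\le d(1-\nu_k)$, and therefore $\E(1-\nu_k(Y))\ge(1-d/n)\E(1-\nu_k(Y'))$. Also $p_k(Y')\le f(\nu_{k-1}(Y))$. These bounds imply \eqref{eq:var}.
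\end{proof}

\subsection{The mean-field equation}\label{s:ode}
From now on a chain is indexed by its number of balls $m$, and $t=m/n$ is its mean load. For $y\in\mathcal X$, let $S=S^y$ be the solution on $[\bar y,\infty)$ of
\begin{equation}\label{eq:ode}
\dot S_k=f(S_{k-1}-S_k),\qquad S_k(\bar y)=H_k(y)/n,\qquad S_k(t)=t-k\ \text{ for }k\le y_n .
\end{equation}
The differences $s_k=S_{k-1}-S_k$ satisfy $\dot s_k=f(s_{k-1})-f(s_k)$. By induction on $k$, they lie in $[0,1]$, are nonincreasing in $k$, and are nondecreasing and $1$-Lipschitz in $t$. Hence $S_k$ is convex, nondecreasing and $1$-Lipschitz in $t$, and $S_k(t)\ge(t-k)_+$.

Induction on $k$ also gives a comparison principle. Suppose that $\dot V_k\ge f(V_{k-1}-V_k)$, that $S\le V$ initially, and that $S_k\le V_k$ at all times for all sufficiently negative $k$. Then $S\le V$ at all times. The same is true for any other solution of the differential equation in place of $S$.

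\begin{lemma}\label{lln}
Let $(Y_m)$ start from $y$, and let $0\le m-|y|\le2n\log^2n$. Then, for all $k$,
\[
|\E H_k(Y_m)-nS^y_k(m/n)|\le C\log^4n,\qquad |\E f(\nu_k(Y_m))-f(\E\nu_k(Y_m))|\le Cn^{-1}\log^2n .
\]
\end{lemma}

\begin{proof}
The second bound follows from Taylor's formula and \eqref{eq:var}. Let $e_k(m)=\E H_k(Y_m)-nS_k(m/n)$. The second bound and the mean value theorem give
\[
e_k(m+1)=(1-a/n)e_k(m)+(a/n)e_{k-1}(m)+O(n^{-1}\log^2n)
\]
for some $a=a(k,m)\in[0,d]$. So $\sup_k|e_k|$ grows by $O(n^{-1}\log^2n)$ per step.
\end{proof}

Let $R=S^{\zero}$ and $\rho_k=R_{k-1}-R_k$. Extend $R_k$ to $[-1,0]$ by $(t-k)_+$, which preserves convexity. Since $R_{k+1}(1)\ge R_k(0)$, comparison gives $R_k(t)\ge R_{k-1}(t-1)$ for $t\ge0$. By convexity,
\begin{equation}\label{eq:layer}
\rho_k(t)\le R_{k-1}(t)-R_{k-1}(t-1)\le\rho_{k-1}(t)^d .
\end{equation}
The next lemma is the source of the explicit constant.

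\begin{lemma}\label{super}
Let $A\in\mathbb R$ and $\tau_k(t)=\frac1d\log\big(1+e^{\alpha(k-\sigma t+A)}\big)$. Then $V_k(t)=R_k(t+\tau_k(t))$ satisfies $\dot V_k\ge f(V_{k-1}-V_k)$ for $t\ge0$.
\end{lemma}

\begin{proof}
Put $t'=t+\tau_k$ and $\eta=\tau_k-\tau_{k-1}\in[0,\alpha/d]\subset[0,1]$. By convexity,
\[
V_{k-1}(t)=R_{k-1}(t'-\eta)\le(1-\eta)R_{k-1}(t')+\eta R_{k-1}(t'-1)\le(1-\eta)R_{k-1}(t')+\eta R_k(t').
\]
Thus $V_{k-1}-V_k\le(1-\eta)\rho_k(t')$. On the other hand $\dot V_k=(1+\dot\tau_k)\rho_k(t')^d$. Let $q=e^{\alpha(k-\sigma t+A)}/(1+e^{\alpha(k-\sigma t+A)})$. By \eqref{eq:const},
\[
1+\dot\tau_k=1-(1-e^{-\alpha})q=e^{-d\eta}\ge(1-\eta)^d. \qedhere
\]
\end{proof}

\begin{proposition}\label{relax}
There is $C_0=C_0(d)\ge1/(\sigma-1)$ with the following property. If $\bar y=-T$ and $T\ge C_0(\Delta(y)+1)$, then
\begin{align}
S^y_k(t)&\le R_k\big(t+Ce^{\alpha(k-\sigma t)}\big)&&(t\ge0),\label{eq:rel1}\\
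S^y_k(t)-(t-k)&\le Ce^{\alpha(k-t)}+Ce^{\alpha(k-\sigma t)}&&(t\ge-T,\ k\le t).\label{eq:rel2}
\end{align}
Moreover, for $t\ge0$,
\begin{equation}\label{eq:shape1}
\rho_k(t)\ge\tfrac12\ \text{ if }k\le t-C,\qquad \rho_k(t)\le2^{-d^{\,k-t-C}}\ \text{ if }k\ge t+C,
\end{equation}
and for $t\ge1$,
\begin{equation}\label{eq:shape2}
\rho_k(t)\ge c\,\rho_{k-1}(t)^{d+1}\ \text{ for all }k,\qquad \rho_k(t)\ge c\ \text{ if }k\le t .
\end{equation}
\end{proposition}

\begin{proof}
Compare the solution $R_{k+1}(t+1)$ with the function $V$ of Lemma \ref{super}, for $A=d/\alpha$. For $k\le-1$ it equals $t-k\le V_k(t)$. For $k\ge0$ we have $\tau_k(0)\ge1$, so $R_{k+1}(1)\le R_k(1)\le V_k(0)$. Therefore
\[
R_{k+1}(t+1)\le R_k\big(t+e^de^{\alpha(k-\sigma t)}\big)\qquad(t\ge0).
\]
Replacing $(k,t)$ by $(k+1,t+1)$ multiplies $e^{\alpha(k-\sigma t)}$ by $e^{-\gamma}$. So induction on $j\ge0$ yields
\begin{equation}\label{eq:shift}
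R_{k+j}(t+j)\le R_k\Big(t+\frac{e^d}{1-e^{-\gamma}}\,e^{\alpha(k-\sigma t)}\Big)\qquad(t\ge0).
\end{equation}
Apply this at $(k-j,t-j)$ with $j=\lfloor t\rfloor$, and recall that $R_l(s)=s-l$ for $l\le0$ and $s\ge 0$. We get
\begin{equation}\label{eq:Rtail}
1-\rho_k(t)\le R_k(t)-(t-k)\le Ce^{\alpha(k-t)}\qquad(k\le t).
\end{equation}
This gives the first part of \eqref{eq:shape1}. It also shows that $\sum_{k>\lfloor t\rfloor}\rho_k(t)\le C$. Hence $\rho_k(t)\le\frac12$ for $k\ge t+C$, and \eqref{eq:layer} gives the second part.

For \eqref{eq:shape2}, let $a=\rho_{k-1}(t)$. We may assume that $\rho_k(t)<a/4$. Then $\dot\rho_k\ge(a/2)^d-(a/4)^d$ on $[t-a/2,t]$, and so $\rho_k(t)\ge ca^{d+1}$. Iterating this a bounded number of times gives the second part of \eqref{eq:shape2}.

Finally, let $j=\lceil T\rceil$ and $\Delta=\Delta(y)$. Let $\tilde y$ be the translate of $y$ by $j$. Its mean $s$ lies in $[0,1)$ and its entries lie in $[-\Delta,\Delta]$. Take $A=\Delta+2+d\Delta/\alpha$ in Lemma \ref{super}. For $k\le-\Delta$ we have $S_k^{\tilde y}(t)=t-k\le V_k(t)$. For $k>-\Delta$ we have $\tau_k(s)\ge\Delta$, so $S^{\tilde y}_k(s)\le(\Delta-k)_+\le V_k(s)$. Hence $S^{\tilde y}\le V$. Choose $C_0$ so large that $\gamma T\ge\alpha A$. Translating back gives
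\[
S^y_k(t)\le R_{k+j}\big(t+j+e^{\alpha(k-\sigma t)}\big)\qquad(t\ge-T).
\]
Now \eqref{eq:rel1} follows from \eqref{eq:shift}, and \eqref{eq:rel2} follows from \eqref{eq:Rtail} and the Lipschitz property.
\end{proof}

\subsection{The number of light bins}
Let $\beta\in\{\alpha,\theta\}$, let $1\le r\le\log^2n$ with $nr$ an integer, and let $j=\lfloor de^{-\beta}r\rfloor$. Stirling's formula gives
\begin{equation}\label{eq:bin}
\P\big(\Bin(nr,d/n)=j\big)\ge c\,r^{-1/2}\exp\big(\beta j-d(1-e^{-\beta})r\big).
\end{equation}

\begin{lemma}\label{light}
Let $(X_m)$ start from $\zero$. If $t=m/n\le\log^2n$ and $0\le t-k\le wt-C$, then
\[
\E\big(n-N_k(X_m)\big)\ge c\,n\,e^{\theta(k-t)}(1+t-k)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Label the bins. By \eqref{eq:shape1} and Lemma \ref{lln}, there is $C_1$ such that at each time $s\le t$ the expected number of bins with load at most $s+C_1$ is at least $n/3$. Choose $r\in\frac1n\Z$ with $t-k+C_1+2\le wr\le t-k+C_1+3$. The hypothesis ensures $r\le t$. Let $j=\lfloor(1-w)r\rfloor$.

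Consider a bin with load at most $t-r+C_1$ at time $t-r$. If it is sampled in at most $j$ of the next $nr$ steps, its load at time $t$ is less than $k$. It is sampled with probability at most $d/n$ in each step, independently. So by \eqref{eq:bin} with $\beta=\theta$, this event has probability at least $cr^{-1/2}e^{-\theta wr}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Call $y\in\mathcal X$ \emph{admissible} if $\bar y=-T$ with $C_0(\Delta(y)+1)\le T\le\log^2n$. Then $-\sigma T\le y_n\le y_1\le0$. Fix such a $y$. Let $(Y_m)_{m\ge-nT}$ start from $y$, let $(X_m)_{m\ge0}$ start from $\zero$, and couple them from time $0$ on. Then $X_m\preceq Y_m$ for $m\ge0$. Set $X_m=\zero$ for $m<0$, and define
\[
g_k(m)=G_k(Y_m)-G_k(X_m).
\]
This is nonnegative if $m\ge0$ or $k\le0$, and $N_k(Y_m)-N_k(X_m)=g_{k-1}(m)-g_k(m)$. We only consider times $t=m/n\le1.1\,t_n$. Lemma \ref{lln} and Proposition \ref{relax} give
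\begin{align}
\E g_k(m)&\le n\big[R_k\big(t+Ce^{\alpha(k-\sigma t)}\big)-R_k(t)\big]+C\log^4n&&(t\ge0),\label{eq:g1}\\
\E G_k(Y_m)&\le Cne^{\alpha(k-t)}+Cne^{\alpha(k-\sigma t)}+C\log^4n&&(k\le t).\label{eq:g2}
\end{align}

\subsection{Following the underloaded bins}\label{s:tail}
Far below the mean, the additive errors in \eqref{eq:g1} and \eqref{eq:g2} are too large, and we now remove them. Let $D=\lceil\frac3\alpha\log\log n\rceil$ and
\[
\Omega=\big\{(k,m):\ -T\le t\le1.1\,t_n,\ \ k\le\min\{t,\sigma t\}-D\big\}.
\]

\begin{lemma}\label{tail}
For $(k,m)\in\Omega$,
\begin{align}
\E g_k(m)&\le Cne^{\alpha(k-\sigma t)}+n^{-8},\label{eq:t1}\\
\E G_k(Y_m)&\le Cne^{\alpha D}e^{\theta(k-t)}+Cne^{\alpha(k-\sigma t)}+n^{-8}.\label{eq:t2}
\end{align}
If also $T=\lfloor\log^2n\rfloor$, $t\ge1$ and $k=\lfloor(1-v)t\rfloor-D$, then
\begin{equation}\label{eq:t3}
\E g_k(m)\ge ne^{\alpha(k-\sigma t)}\log^{-C}n .
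\end{equation}
\end{lemma}

\begin{proof}
Let $(k,m)\in\Omega$. The conditional mean of $g_k(m+1)-g_k(m)$ is
\[
f(\nu_k(Y_m))-f(\nu_k(X_m))=\frac an\big(g_{k-1}(m)-g_k(m)\big),
\]
where $d\min\{\nu_k(X_m),\nu_k(Y_m)\}^{d-1}\le a\le d$. We have $n-N_k\le G_k$ and $G_k(X_m)\le G_k(Y_m)$. So by \eqref{eq:g2} and \eqref{eq:mcd}, both values of $\nu_k$ exceed $1-C\log^{-3}n$ with probability at least $1-n^{-11}$. Put $\delta=\log^{-2}n$. Then $\phi=\E g$ satisfies
\begin{align}
\phi_k(m+1)&\le\Big(1-\frac{d(1-\delta)}n\Big)\phi_k(m)+\frac dn\,\phi_{k-1}(m)+n^{-10},\label{eq:up}\\
\phi_k(m+1)&\ge\Big(1-\frac dn\Big)\phi_k(m)+\frac{d(1-\delta)}n\,\phi_{k-1}(m)-n^{-10}.\label{eq:low}
\end{align}
The same argument shows that $\phi_k(m)=\E G_k(Y_m)$ satisfies \eqref{eq:up}.

Let $\Psi$ be a nonnegative combination of $e^{\alpha(k-\sigma t)}$ and $e^{\theta(k-t)}$. Both functions have the form $e^{\beta k-d(1-e^{-\beta})t}$, so
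\[
(1-d/n)\Psi_k(m)+(d/n)\Psi_{k-1}(m)\le\Psi_k(m+1).
\]
Suppose that $\phi\le\Psi$ at each \emph{entry point}, meaning each $(k,m)\in\Omega$ with $(k,m-1)\notin\Omega$. With $s=m+nT\le2n\log^2n$, induction using \eqref{eq:up} gives, on all of $\Omega$,
\[
\phi_k(m)\le(1+2d\delta/n)^s\big(\Psi_k(m)+sn^{-10}\big)\le C\Psi_k(m)+n^{-8}.
\]

It remains to check the entry points. At those with $t=-T$ we have $k\le y_n$, so $\phi=0$. At the others, $k>\min\{t,\sigma t\}-D-1$, and therefore $ne^{\alpha(k-\sigma t)}\ge n^{0.4}$. This absorbs the terms $C\log^4n$. For $t\ge0$, \eqref{eq:g1} now gives $\E g_k\le Cne^{\alpha(k-\sigma t)}$, and \eqref{eq:g2} gives $\E G_k(Y_m)\le Cne^{\alpha D}e^{\theta(k-t)}$. For $t<0$, \eqref{eq:g2} gives $\E g_k=\E G_k(Y_m)\le Cne^{\alpha(k-\sigma t)}$. This proves \eqref{eq:t1} and \eqref{eq:t2}.

For \eqref{eq:t3}, note that $Y$ majorizes the chain started from the constant vector $-T$. Lemma \ref{light} therefore gives $\E g_{-D}(0)\ge n\log^{-C}n$. Let $j=\lfloor(1-v)t\rfloor$. We iterate \eqref{eq:low} along paths that start from level $-D$ at time $0$ and make $j$ upward jumps in $m$ steps. We keep only the paths which, for every $1\le s\le m$, make fewer than $s/n$ jumps in their first $s$ steps. Along them \eqref{eq:low} is used only at points of $\Omega$. By the ballot theorem \cite{Ta}, they form a fraction $1-nj/m\ge v$ of all paths with $j$ jumps. Hence
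\[
\E g_k(m)\ge v(1-\delta)^j\,\P\big(\Bin(m,d/n)=j\big)\,\E g_{-D}(0)-n^{-8}.
\]
Now apply \eqref{eq:bin} with $\beta=\alpha$. The error $n^{-8}$ is negligible, since $ne^{\alpha(k-\sigma t)}\ge n^{-1}$ by \eqref{eq:const}.
\end{proof}

\subsection{Getting below the fluctuations at every level}\label{s:close}
Call a pair $(x,z)$ with $|x|=|z|$ \emph{close} if the numbers $u_k=N_k(z)-N_k(x)$ are nonzero for at most $\log^3n$ values of $k$, and
\begin{equation}\label{eq:close}
u_k^2\log^{10}n\le\min\big\{b_k(x),\ \nu_{k-1}(x)^{d-1}b_{k-1}(x)\big\}\qquad\text{for all }k .
\end{equation}

\begin{proposition}\label{closeprop}
There is $m_0\le nt_n+Cn\log\log n$, independent of $y$, such that $(X_{m_0},Y_{m_0})$ is close with high probability.
\end{proposition}

\begin{proof}
Let $k_+=\lceil t_n+K\log\log n\rceil$, where $K$ is a large constant. The constants $c,C$ in this proof do not depend on $K$. Let $m_0$ be the least integer such that $t_0=m_0/n$ satisfies $\rho_{k_+}(t_0)\ge n^{-0.6}$. By \eqref{eq:shape1},
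\[
k_+-C\log\log n\le t_0\le k_++C,\qquad\text{and so}\qquad \sqrt n\,e^{-\gamma t_0}\le(\log n)^{C-\gamma K}.
\]
All quantities below are evaluated at time $t_0$, and $N_k,\nu_k,b_k$ refer to $X$ unless indicated. For $k\le k_+$ put
\[
W_k=n\rho_k\min\{1,e^{\theta(k-t_0)}\}.
\]
For these $k$, \eqref{eq:layer} and \eqref{eq:shape2} give
\begin{equation}\label{eq:rho}
\rho_k\ge n^{-0.6},\qquad \rho_{k-1}\ge n^{-0.3},\qquad \rho_k\le\rho_{k-1}^d\le C\rho_k^{2/3}.
\end{equation}

\smallskip\noindent\emph{The difference.} Let $u_k=N_k(Y)-N_k(X)$, so that $|u_k|\le g_{k-1}+g_k$. We claim that
\begin{equation}\label{eq:u}
\E|u_k|\le(\log n)^{C-\gamma K}\sqrt{W_k}+2n^{-8}\qquad(k\le k_+).
\end{equation}
For $k\le t_0-D$ this follows from \eqref{eq:t1}, since $\rho_k\ge\frac12$. For $t_0-D<k\le k_+$ we use \eqref{eq:g1}. The time shift there is at most $\tau=e^{-\gamma t_0}\log^Cn$, and $\tau\le\rho_{k-1}$. So the derivatives of $R_{k-1}$ and $R_k$ on $[t_0,t_0+\tau]$ are at most $(2\rho_{k-1})^d\le C\sqrt{\rho_k}$. It follows that
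\[
\E|u_k|\le Cn\tau\sqrt{\rho_k}+C\log^4n\le Cn\tau\sqrt{\rho_k}.
\]
In this range $n\rho_k\le W_k\log^Cn$, and \eqref{eq:u} follows.

Since $u_k$ is an integer, Markov's inequality gives
\[
\P\big(u_k^2>W_k\log^{-12}n\big)\le(\log n)^{C-\gamma K}+2n^{-8}.
\]
We have $u_k=0$ for $k\le y_n$, so only $O(\log^2n)$ levels $k\le k_+$ matter. If $K$ is large, then with high probability
\begin{equation}\label{eq:uW}
u_k^2\le W_k\log^{-12}n\qquad\text{for all }k\le k_+ .
\end{equation}

\smallskip\noindent\emph{The top levels.} By \eqref{eq:u}, Lemma \ref{lln} and the choice of $m_0$, we have $\E N_{k_+}(Y)\le Cn^{0.4}$. So with high probability $N_{k_+}(Y_m)\le n^{0.45}$ for all $m\le m_0$. While this bound holds, a step uses a level above $k_+$ with probability at most $n^{-1.1}$. There are at most $2n\log^2n$ steps. Thus, with high probability, neither $Y$ nor $X\preceq Y$ has a load above $k_+$, and then $u_k=0$ for $k>k_+$.

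\smallskip\noindent\emph{The number of bins at each level.} By \eqref{eq:uW}, it remains to consider the levels $k\le k_+$ with $W_k\ge\log^{12}n$. There are $O(\log n)$ of them, and they satisfy $t_0-k\le\theta^{-1}\log n$. Let $l\in\{k-1,k\}$, and note that $W_l\ge cW_k$.

The vector $X_n$ majorizes $(1,\dots,1)$, so $\E H_{l+1}(X_{m_0})\ge\E H_l(X_{m_0-n})$. Consequently
\[
\E N_{l+1}\le\E H_l(X_{m_0})-\E H_l(X_{m_0-n})\le n\,\E f(\nu_l)\le n\,\E\nu_l^2 .
\]
By \eqref{eq:var}, $\Var\,\nu_l\le Cn^{-1}\log n\cdot\E(1-\nu_l)$. By Lemma \ref{lln}, $\E\nu_l\ge\rho_l/2\ge n^{-0.6}/2$. Therefore
\begin{equation}\label{eq:b}
\E b_l\ge n\big(\E\nu_l\cdot\E(1-\nu_l)-\Var\,\nu_l\big)\ge\frac n2\,\E\nu_l\cdot\E(1-\nu_l)\ge\frac{cW_l}{\sqrt{\log n}}.
\end{equation}
The last step uses Lemma \ref{light} at the level $\min\{l,\lfloor t_0\rfloor\}$. That lemma applies because $wt_n=\frac w{\sigma-1}\,\theta^{-1}\log n$ and $w>\sigma-1$.

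Next, $\Var\,b_l\le2\Var\,N_l+2\Var\,N_{l+1}$. Suppose first that $l\le t_0$. Then $\E\nu_l\ge c$, so \eqref{eq:b} gives
\[
\E(n-N_{l+1})=\E b_l+\E(n-N_l)\le C\,\E b_l .
\]
By the first bound in \eqref{eq:var}, $\Var\,b_l\le C\log n\cdot\E b_l$. Suppose now that $l>t_0$. Then $\E b_l\ge cn\rho_l$. The second bound in \eqref{eq:var}, with Lemma \ref{lln} and \eqref{eq:rho}, gives $\Var\,b_l\le Cn\rho_l^{2/3}\log n$. In both cases $\Var\,b_l\le(\E b_l)^2\log^{-10}n$.

By Chebyshev's inequality and \eqref{eq:mcd}, with high probability $b_l\ge\E b_l/2$ and $\nu_{k-1}\ge\rho_{k-1}/2$ for all these $k$ and $l$. Since $\rho_{k-1}^d\ge\rho_k$, we have $\rho_{k-1}^{d-1}W_{k-1}\ge cW_k$. So the right side of \eqref{eq:close} is at least $cW_k/\sqrt{\log n}$. Together with \eqref{eq:uW}, this proves the proposition.
\end{proof}

\subsection{Removing the remaining difference}\label{s:smooth}

\begin{lemma}\label{smooth}
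If $(x,z)$ is close, then $\|P_x^n-P_z^n\|_{\TV}\le C/\log n$.
\end{lemma}

\begin{proof}
We use a coupling by change of measure. Let $J=\{k:u_k\neq0\}$, $\lambda=n^{-1}\log^2n$ and $M=\lfloor n/4d\rfloor$. Since $\sum_ku_k=0$, we can write $u=\sum_i(e_{l_i}-e_{k_i})$, where the $e_k$ are unit vectors and $u_{l_i}>0>u_{k_i}$. There are at most $n$ terms. Initially all of them are called \emph{active}.

Run a chain $U$ from $x$ for $M$ steps. Let $\zeta$ be the first time at which $b_k(U)<b_k(x)/2$ for some $k\in J\cup(J-1)$. For such $k$ we have $b_k(x)\ge\log^{10}n$. In each step, the chance of sampling one of the bins that had load $k$ in $x$ is at most $db_k(x)/n$. So the Chernoff bound gives $\P(\zeta\le M)\le n^{-1}$.

We define a second process $Z$, started from $z$. Suppose that $U$ uses level $l$ in a step taken before time $\zeta$. For each active term $i$ with $l_i=l$, with probability $\lambda/p_l(U)$ we let $Z$ use level $k_i$ and deactivate that term. These alternatives are mutually exclusive, and with the remaining probability $Z$ uses level $l$. The probabilities add up to at most one, because \eqref{eq:pk} and \eqref{eq:close} give $np_l(U)\ge\frac12u_l^2\log^{10}n$. From time $\zeta$ on, $Z$ moves as an independent Greedy$[d]$ chain.

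Up to time $\zeta$, the difference $u'=N(Z)-N(U)$ is the sum of the active terms, so $|u'_k|\le|u_k|$. Each active term is deactivated with probability $\lambda$ per step. Therefore
\begin{equation}\label{eq:meet}
\P(Z_M\ne U_M)\le n^{-1}+n(1-\lambda)^M\le2n^{-1}.
\end{equation}

Before time $\zeta$, the conditional probability that $Z$ uses level $k$ is $q_k=p_k(U)-\lambda u'_k$. This equals $p_k(Z)$ unless $k\in J\cup(J+1)$. For such $k$, \eqref{eq:close} implies $|u_{k-1}|,|u_k|\le b_{k-1}(x)/8$. Hence
\[
b_{k-1}(Z)\ge\tfrac14b_{k-1}(x),\qquad \nu_{k-1}(Z)\ge\tfrac12\nu_{k-1}(U)\ge\tfrac12\nu_{k-1}(x).
\]
In particular $p_k(Z)>0$, so all moves of $Z$ are legal. Also
\[
|q_k-p_k(Z)|\le(\lambda+d/n)|u_k|+C\nu_{k-1}(Z)^{d-1}|u_{k-1}|/n .
\]
By \eqref{eq:pk} and \eqref{eq:close},
\[
\frac{(q_k-p_k(Z))^2}{p_k(Z)}\le\frac{C\log^4n}{n}\cdot\frac{u_k^2}{\nu_{k-1}(x)^{d-1}b_{k-1}(x)}+\frac Cn\cdot\frac{u_{k-1}^2}{b_{k-1}(x)}\le\frac C{n\log^6n}.
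\]

Relative entropy is convex and is bounded by the $\chi^2$-divergence. So by the chain rule, the entropy of the path of $Z$ relative to that of a Greedy$[d]$ chain from $z$ is at most $CM|J|/(n\log^6n)\le C\log^{-3}n$. Pinsker's inequality and \eqref{eq:meet} give $\|P_x^M-P_z^M\|_{\TV}\le C/\log n$. This distance does not increase with the number of steps.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $m_1=m_0+n$. Proposition \ref{closeprop} and Lemma \ref{smooth} show that, uniformly over admissible $y$,
\begin{equation}\label{eq:fin}
\big\|P_y^{\,m_1-|y|}-P_{\zero}^{\,m_1}\big\|_{\TV}=o(1).
\end{equation}
Take $T=\lfloor\log^2n\rfloor$. By \eqref{eq:ptw}, a sample $y$ from $\pi_{-nT}$ is admissible with high probability. Averaging \eqref{eq:fin} over $y$ gives $\|P_{\zero}^{m_1}-\pi_{m_1}\|_{\TV}=o(1)$, which is the upper bound in \eqref{eq:main1}.

If $\Delta(x)\le\log n$, then $x$ has an admissible translate $y$ with $-\bar y\le C_0(\Delta(x)+1)+1$. In this case \eqref{eq:main2} follows from \eqref{eq:fin} and the triangle inequality. If $\Delta(x)>\log n$, then by \eqref{eq:ptw} the imbalance after $Cn\Delta(x)$ steps is at most $C\log n$ with high probability. Such a state has an admissible translate with $-\bar y\le C\log n$. So $Cn\log n$ further steps suffice, and \eqref{eq:main2} follows again.

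For the lower bound, let $m=\lfloor n(t_n-K\log\log n)\rfloor$, $t=m/n$ and $k=\lfloor(1-v)t\rfloor-D$, where $K$ is a large constant. By \eqref{eq:const},
\[
\Lambda:=ne^{\theta(k-t)}=n^{1-v/(\sigma-1)+o(1)}\ge n^c,\qquad ne^{\alpha(k-\sigma t)}=(1+o(1))\sqrt\Lambda\,\log^{\gamma K}n\le\Lambda .
\]
Let $y$ be admissible with $T=\lfloor\log^2n\rfloor$. By \eqref{eq:t3},
\[
\E G_k(Y_m)-\E G_k(X_m)\ge h:=\sqrt\Lambda\,(\log n)^{\gamma K-C}.
\]
By \eqref{eq:var}, \eqref{eq:t2} and $n-N_k\le G_k$, both $G_k(X_m)$ and $G_k(Y_m)$ have variance at most $\Lambda\log^Cn$. This is $o(h^2)$ when $K$ is large.

The set $\{x:G_k(x)\le\E G_k(X_m)+h/2\}$ does not depend on $y$. By Chebyshev's inequality, it contains $X_m$ with probability $1-o(1)$ and $Y_m$ with probability $o(1)$. Averaging over $y\sim\pi_{-nT}$ gives $\|P_{\zero}^m-\pi_m\|_{\TV}=1-o(1)$. \qed

\section{Proof of Theorem \ref{far}}

Let $\Sigma_j(x)=\sum_{i\le j}(x_i-\bar x)$. Since $\kappa(u)\ge u(1-u)$, every $x\in\mathcal X$ satisfies
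\begin{equation}\label{eq:sigma}
\Sigma_j(x)\le\Delta(x)\,j(n-j)/n\le\Delta(x)\,n\kappa(j/n).
\end{equation}
Thus $\mathscr T(x)\le\Delta(x)$. The choices $j=1$ and $j=n-1$ give $\mathscr T(x)\ge x_1-\bar x$ and $(d-1)\mathscr T(x)\ge\bar x-x_n$, so $\mathscr T(x)\ge\Delta(x)/d$. Write $\mathscr T=\mathscr T(x)$, so that $\mathscr T/\log n\to\infty$. Fix $\delta\in(0,1)$. In this section we count steps from the initial state.

\subsection{The lower bound}
Let $j$ attain the maximum in the definition of $\mathscr T$, and put $u=j/n$. Each step with $I\le j$ increases the sum of the $j$ largest loads by one. So after $m=\lfloor(1-\delta)n\mathscr T\rfloor$ steps,
\[
\Sigma_j\ge n\kappa(u)\mathscr T+\#\{\text{steps with }I\le j\}-mu .
\]
The right side has mean at least $\delta n\kappa(u)\mathscr T$ and variance $mu^d(1-u^d)\le dn\kappa(u)\mathscr T$. Also $n\kappa(u)\ge\frac12$. By Chebyshev's inequality and \eqref{eq:sigma}, the imbalance after $m$ steps is at least $\delta\mathscr T/2$ with high probability. By \eqref{eq:ptw}, this event has probability $o(1)$ in equilibrium.

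\subsection{The upper bound}
For a fixed integer $B\ge2$, split the ranks into $B$ blocks with endpoints $\lfloor\ell n/B\rfloor$, $0\le\ell\le B$. Let $\kappa_B$ be the piecewise linear interpolation of $\kappa$ at the points $\lfloor\ell n/B\rfloor/n$. Then $\kappa(u)-\kappa_B(u)\le Cu(1-u)/B$. So we can choose $B=B(\delta)$ such that $(1+2\delta)\kappa_B\ge\kappa$. Let $r_\ell\in[0,d]$ be the slope of the chord of $f$ over the $\ell$-th block. The differences $r_{\ell+1}-r_\ell$ are bounded below by a positive constant depending on $B$ and $d$.

Put $T_1=(1+2\delta)\mathscr T$, and let $\xi_i=\bar x+T_1(1-r_\ell)$ for $i$ in block $\ell$. Then
\[
\sum_{i\le j}(\xi_i-\bar x)=T_1\,n\kappa_B(j/n)\ge\Sigma_j(x),
\]
with equality for $j=n$. Round the partial sums of $\xi$ up to integers, take differences and sort. This produces $z\in\mathcal X$ with $z\succeq x$ and $|z_i-\xi_i|<1$ for all $i$.

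Consider the process started from $z$ that draws ranks as usual but sorts only within blocks. Given the block of $I$, its position in that block is stochastically larger than uniform, because $f$ is convex. By Subsection \ref{s:coupling}, we can therefore couple the process so that each block is majorized by the one obtained when every ball goes to a uniformly chosen bin of its block. In the latter process, a bin of block $\ell$ receives $\Bin(m,r_\ell/n)$ balls in $m$ steps.

Let $m_2=\lfloor(1+\delta)n\mathscr T\rfloor$, and recall that $\mathscr T/\log n\to\infty$. The Chernoff bound and a union bound show that, with high probability, for all $m\le m_2$ and all $\ell$, every load in block $\ell$ is within $o(\mathscr T)$ of
\[
\bar x+T_1-r_\ell\,(T_1-m/n).
\]
As $T_1-m/n\ge\delta\mathscr T$, the loads of different blocks never meet on this event. The process then coincides with the Greedy$[d]$ chain from $z$, and its imbalance after $m_2$ steps is at most $(d\delta+o(1))\mathscr T$. Since $x\preceq z$, the same bound holds with high probability for the chain from $x$. Applying \eqref{eq:main2} from that time on gives $\tmix(x,\e)\le(1+C\delta)n\mathscr T$ for large $n$. As $\delta$ was arbitrary, the theorem follows. \qed

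\end{document}
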